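\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{fact}[prop]{Fact}
\newtheorem{que}{Question}

\newcommand{\nor}{\mathrel{\not\perp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\DCF}{\mathrm{DCF}}

\title{Lascar rank and the number of countable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Tanovi\'c's conjecture that a countable, complete, superstable theory of Lascar rank at least $\omega^\omega$ has $2^{\aleph_0}$ countable models. The main step is to show that the generic type of a simple superstable group of rank $\omega^\alpha\cdot k$ is eventually strongly non-isolated whenever $\alpha$ is not a limit ordinal. For $\alpha=\omega$ we give a counterexample.
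\end{abstract}

\bigskip
Let $T$ be a countable, complete, superstable theory with infinite models. We write $I(T,\aleph_0)$ for the number of its countable models and $U(T)$ for the supremum of the Lascar ranks of its complete types. Tanovi\'c \cite{T} conjectured that $U(T)\geq\omega^\omega$ forces $I(T,\aleph_0)=2^{\aleph_0}$, and proved this for one-based and for trivial theories. In \cite{T2} he obtained the same conclusion under a hypothesis on the simple groups definable in $T^{eq}$: their generic types should be eventually strongly non-isolated (ESN). Without that hypothesis the conjecture remained open, even for $\aleph_0$-stable theories. Our main result removes the hypothesis.

\begin{thm}\label{Thm1}
If $T$ is superstable and $U(T)\geq\omega^\omega$, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{thm}

The bound $\omega^\omega$ cannot be lowered (Remark \ref{sharp}). The $U$-rank of an infinite simple superstable group has the form $\omega^\alpha\cdot k$, and we deduce Theorem \ref{Thm1} from the main theorem of \cite{T2} and the following result.

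\begin{thm}\label{Thm2}
Let $G$ be an infinite simple group, type-definable in $T^{eq}$, with $U(G)=\omega^\alpha\cdot k$. If $\alpha$ is zero or a successor ordinal, then the generic type of $G$ is ESN.
\end{thm}

The case $\alpha=0$ was known, and the successor case is Conjecture 2 of \cite{T2}. Question 1 of \cite{T2}, which reappears as Problem 1 in the survey \cite{PT}, asks whether the generic type of \emph{every} simple superstable group is eventually non-isolated. As usual, the group may carry additional structure. Theorem \ref{Thm2} gives a positive answer for non-limit $\alpha$. In general the answer is negative.

\begin{thm}\label{Thm3}
There is a countable $\aleph_0$-stable theory with a definable simple group of $U$-rank $\omega^\omega\cdot 3$ whose generic type over every finite set is isolated.
\end{thm}

Theorem \ref{Thm2} comes from two incompatible statements about definable maps from the locus of the generic type to itself. If the generic type is not ESN and $\alpha$ is not a limit, then every such map is injective (Section 2). On the other hand, in any infinite simple superstable group some word with constants defines such a map which is not injective (Section 3). The strategy is inspired by Hrushovski's proof that unimodular minimal structures are locally modular \cite{Hr}. Section 2 also builds on the study of Grassmannians in \cite{T2}. We need no structure theory of simple groups.

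\section{Preliminaries}

For stability theory and stable groups we refer to \cite{Pil}, \cite{Wag} and \cite{BL}. We work in the monster model $\bar M$ of $T=T^{eq}$. Regular types are stationary. For a stationary $p$, $p|B$ is its nonforking extension to $B$, and $p^n$ is the type of a Morley sequence of length $n$.

A type $p\in S(A)$ is \emph{eventually non-isolated} if it has a non-isolated nonforking extension over $AB$ for some finite $B$. It is \emph{NENI} if it is strongly regular and not eventually non-isolated. Isolated regular types are strongly regular, so $p$ is NENI exactly when it is regular and $p|AB$ is isolated for all finite $B$.

A non-algebraic $p\in S(A)$ is \emph{strongly non-isolated} if, for all $n$ and all finite $B$, the types almost orthogonal to $p$ are dense in $S_n(AB)$. It is \emph{ESN} if some nonforking extension of it over a finite extension of $A$ is strongly non-isolated. ESN types are eventually non-isolated. We use the notion only through the following two theorems of Tanovi\'c.

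\begin{fact}[{\cite[Theorem 1]{T}; see \cite[Theorem 2]{T2}}]\label{dich}
A type in $S(A)$ is ESN if and only if it is orthogonal to every NENI type whose domain is a finite extension of $A$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{T2}}]\label{cond}
Suppose that $U(T)\geq\omega^\omega$, and that every infinite simple group definable in $T^{eq}$ with $U$-rank below $\omega^\omega$ has ESN generic type. Then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{fact}

Lascar's inequalities $U(a/bB)+U(b/B)\leq U(ab/B)\leq U(a/bB)\oplus U(b/B)$ have the following consequences.
\begin{enumerate}[(U1)]
\item If $U(a/B)=\omega^\alpha\cdot k$ and $U(e/B)<\omega^\alpha$, then $a$ and $e$ are independent over $B$. A finite tuple of elements of rank $<\omega^\alpha$ has rank $<\omega^\alpha$.
\item If $U(a/B)=\omega^\alpha\cdot k$ and $b\in\dcl(aB)$, then $U(b/B)=\omega^\alpha\cdot m$ for some $m\leq k$.
\item For tuples of rank $<\omega^{\alpha+1}$, let $\dim_\alpha(a/B)$ be the coefficient of $\omega^\alpha$ in $U(a/B)$. Then $\dim_\alpha(ab/B)=\dim_\alpha(a/bB)+\dim_\alpha(b/B)$.
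\end{enumerate}

Stationary types of rank $\omega^\delta$ are regular, and every non-algebraic stationary type is non-orthogonal to one of them. Two types which are non-orthogonal to the same regular type are non-orthogonal to each other. A regular type which is non-orthogonal to a type over $C=\acl(C)$ is non-orthogonal to all of its own $C$-conjugates.

Let $\Sigma$ be a $C$-invariant family of partial types. A stationary $t\in S(C)$ is \emph{$\Sigma$-internal} if there are $D\supseteq C$, $a\models t|D$, and a tuple $\bar b$ of realizations of members of $\Sigma$ based on $D$, such that $a\in\dcl(D\bar b)$. Stationary extensions of $t$ are then $\Sigma$-internal too. The next fact is standard; see \cite[Section 7.4]{Pil} for (i) and (ii), and \cite[Theorem 3.1.1]{Wag} for Hrushovski's result (iii).

\begin{fact}\label{int}
\begin{enumerate}[(i)]
\item If $\tp(a/C)$ is stationary and non-orthogonal to an extension of a member of $\Sigma$, then $\tp(b/C)$ is $\Sigma$-internal for some $b\in\dcl(aC)\setminus\acl(C)$.
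\item Let $Y,Z$ be definable sets with $|Z|\geq2$. If $Y$ is the locus of a stationary $Z$-internal type, then $Y\subseteq h(Z^m)$ for some $m$ and some function $h$ definable with parameters.
\item Let $G$ be a connected type-definable group and $Z$ a definable set, both over $C$. If the generic type of $G$ is non-orthogonal to a type containing $x\in Z$, then $G/H$ has $Z$-internal generic type for some relatively definable normal subgroup $H$ of infinite index.
\end{enumerate}
\end{fact}

In Fact \ref{cond} and below, a \emph{simple} group is non-abelian. Of its simplicity we use only that it has no proper, nontrivial, relatively definable normal subgroup. By stability, an infinite such group $G$ is connected, is centerless, and has no proper, nontrivial, type-definable normal subgroup. By \cite{BL} its rank is a monomial $\omega^\alpha\cdot k$.

Sections 2 and 3 do not use countability of the language, so there we may add any set of parameters to the language.

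\section{Types internal to a NENI type}

Call a non-algebraic $t\in S(C)$ \emph{$2$-transitive} if $\Aut(\bar M/C)$ acts $2$-transitively on its locus. These are the strictly primitive types of \cite{T2}. Our first three lemmas adapt Remark 2.13, Lemma 2.7 and Proposition 2.17(1) of that paper. We give proofs because we need a uniform version of the last one.

\begin{lem}\label{two}
Let $t\in S(C)$ be $2$-transitive.
\begin{enumerate}[(i)]
\item $t$ is stationary and $t|\acl(C)$ is $2$-transitive.
\item If $t$ is non-orthogonal to an extension of a member of a $C$-invariant family $\Sigma$, then $t$ is $\Sigma$-internal.
\item If $\omega^\gamma\leq U(t)<\omega^{\gamma+1}$, then some regular type is non-orthogonal to every stationary extension of $t$ of rank $\geq\omega^\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
A $C$-definable equivalence relation restricts on the locus of $t$ either to equality or to the universal relation. So all realizations of $t$ have the same strong type over $C$. Every pair of distinct realizations then realizes the stationary type $t^2$, which gives (i).

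(ii) Let $a\models t$, and let $b=F(a)$ be given by Fact \ref{int}(i), where $F$ is $C$-definable. Since $b\notin\acl(C)$, the relation $F(x)=F(y)$ is not universal on the locus of $t$. Hence it is equality, and $a\in\dcl(bC)$.

(iii) By (i) we may assume $C=\acl(C)$. Choose a regular $q\nor t$ of rank $\omega^\delta$, and let $\Sigma$ be the family of its $C$-conjugates. By (ii), $t$ is $\Sigma$-internal, so $U(t)<\omega^{\delta+1}$. By (U1), $U(t)\geq\omega^\delta$. Thus $\delta=\gamma$.

Let $t'$ be a stationary extension of $t$ of rank $\geq\omega^\gamma$. Choose $D$, $a\models t'|D$ and $b_i\models q_i\in\Sigma$, with the $q_i$ based on $D$ and $a\in\dcl(D\bar b)$. Let $\bar b'$ be a maximal subtuple of $\bar b$ realizing the product of the corresponding types $q_i|D$. Every $b_i$ has rank $<\omega^\gamma$ over $D\bar b'$, so $U(a/D\bar b')<\omega^\gamma\leq U(a/D)$. Hence $a$ forks with $\bar b'$ over $D$. So $t'$ is non-orthogonal to some $q_i$, and therefore to $q$.
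\end{proof}

A regular type is \emph{strictly regular} if any two distinct realizations of it are independent.

\begin{lem}\label{strict}
Every NENI type in $S(\emptyset)$ is non-orthogonal to a strictly regular NENI type in $S(\emptyset)$. The latter has rank $\omega^\gamma$ for some $\gamma$.
\end{lem}
\begin{proof}
Let $p$ be NENI and $a\models p$. Since $p$ and $p|a$ are isolated, dependence is a $\emptyset$-definable equivalence relation $E$ on the locus of $p$. The type $p'=\tp(a/E)$ is strictly regular and non-orthogonal to $p$. For finite $B$, the locus of $p'|B$ is the image of the definable locus of $p|B$. So $p'$ is NENI.

Now $p'$ is $2$-transitive. Let $\omega^\gamma\leq U(p')<\omega^{\gamma+1}$. By Lemma \ref{two}(iii), every stationary extension of $p'$ of rank $\geq\omega^\gamma$ is non-orthogonal to $p'$, and so is nonforking by regularity. Hence $U(p')=\omega^\gamma$.
\end{proof}

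For the rest of this section, fix a strictly regular NENI type $p\in S(\emptyset)$ with $U(p)=\omega^\alpha$, and let $P$ be its locus. Let $\cl_p(B)$ be the set of elements of $P$ which fork with $B$ over $\emptyset$. This operator makes $P$ a pregeometry. For finite $B$ the set $\cl_p(B)$ is $B$-definable, because $p|B$ is isolated.

A \emph{flat} is a set $Y=\cl_p(\bar a)$ with $\bar a\models p^n$ and $2\leq n<\omega$. If $B$ is finite, then the size of an independent subset of $\cl_p(B)$ is bounded by the weight of $B$. So $\cl_p(B)$ is contained in a flat. In particular, any two flats lie in a common flat.

Let $c_Y\in\dcl(\bar a)$ be the canonical parameter of $Y$. Any two distinct elements of $Y$ extend to a basis of $Y$. All bases realize $p^n$, and an automorphism taking one basis to another fixes $c_Y$. Hence $Y$ is the locus of a complete type $t_Y\in S(c_Y)$, which is $2$-transitive if $Y$ is infinite. Its extensions to $\bar a$ are forking extensions of $p$, so $U(t_Y)<\omega^\alpha$.

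\begin{lem}\label{unif}
Suppose that $\alpha$ is not a limit ordinal. Then there is a flat $Q$ such that, for every finite $B$, we have $\cl_p(B)\subseteq h(Q^m)$ for some $m$ and some function $h$ definable with parameters.
\end{lem}
\begin{proof}
If $\alpha=0$, then all flats are finite and any flat serves as $Q$. So let $\alpha=\beta+1$. Call a flat $Y$ \emph{large} if $U(t_Y)\geq\omega^\beta$. The type $p$ has an extension of rank $\omega^\beta$ over a finite set, and any flat containing the locus of that extension is large. A flat containing a large flat is large. So every $\cl_p(B)$ with $B$ finite lies in a large flat. It therefore suffices to prove that $Y\subseteq h(Z^m)$, for suitable $h$ and $m$, whenever $Y$ and $Z$ are large.

Choose a flat $W\supseteq Y\cup Z$. The nonforking extensions of $t_Y$ and $t_Z$ to $c_Yc_Zc_W$ extend $t_W$ and have rank $\geq\omega^\beta$. Also $\omega^\beta\leq U(t_W)<\omega^{\beta+1}$. By Lemma \ref{two}(iii), $t_Y\nor t_Z$.

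Let $\bar a$ and $\bar b$ be bases of $Y$ and $Z$, and suppose first that $\bar a\bar b$ is independent. Then $\bar a'\bar b$ is independent for every basis $\bar a'$ of $Y$, so all bases of $Y$ are conjugate over $\bar b$. Thus $t_Y$ has a unique extension to $c_Y\bar b$, and this extension is $2$-transitive. Since $Z$ is $\bar b$-definable, Lemma \ref{two}(ii) shows that the extension is $Z$-internal. Fact \ref{int}(ii) now gives $h$ and $m$.

In general, choose a conjugate $Z'$ of $Z$ with a basis independent from $\bar a\bar b$. Apply the previous case to $(Y,Z')$ and to $(Z',Z)$, and compose the resulting functions.
\end{proof}

\begin{prop}\label{inj}
Suppose that $\alpha$ is not a limit ordinal. Let $B$ be finite, and let $r\in S(B)$ be stationary and $P$-internal, with $U(r)=\omega^\alpha\cdot k$. Then every $B$-definable function which maps the locus of $r$ into itself is injective on that locus.
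\end{prop}
\begin{proof}
Suppose that $f$ is a counterexample, with $f(x)=f(x')$ for distinct $x,x'\models r$. For any finite $B'\supseteq B$ we can choose $xx'$ independent from $B'$ over $B$, so $f$ is also a counterexample for $r|B'$. After enlarging $B$ we may therefore assume two things. First, $B$ contains a basis of the flat $Q$ from Lemma \ref{unif}. Second, the locus of $r$ is contained in $g(P^\ell)$ for some $B$-definable function $g$.

Since $r$ is complete, every realization of $r$ has at least two $f$-preimages realizing $r$. Choose $x_0,x_1,\ldots\models r$ with $f(x_{j+1})=x_j$. As $x_0\in\dcl(Bx_j)$, (U3) gives $U(x_j/Bx_0)<\omega^\alpha$.

Fix $\bar c\models p^\ell|Bx_0$. We claim that every $x_j$ lies in $g(\cl_p(Bx_0\bar c)^\ell)$. Write $x_j=g(\bar a)$ with $\bar a\in P^\ell$, and let $\bar a'$ be a maximal subtuple of $\bar a$ which is a Morley sequence in $p|Bx_0$. Then $\bar a\subseteq\cl_p(Bx_0\bar a')$. By (U1), each of $\bar a'$ and $\bar c$ is independent from $x_j$ over $Bx_0$. So some automorphism over $Bx_0x_j$ takes $\bar a'$ to an initial segment of $\bar c$. The image of $\bar a$ under this automorphism proves the claim.

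By the claim and Lemma \ref{unif}, there are a single $\emptyset$-definable function $H$, a single parameter $d$, and tuples $e_j$ from $Q$ such that
$$x_j=H(d,e_j)\qquad\text{for all }j<\omega.$$
Let $E$ be the set of all entries of the tuples $e_j$. Finite tuples from $E$ have rank $<\omega^\alpha$ over $B$. By (U1), every realization of $r$ is independent from $E$ over $B$. As $r$ is stationary, all its realizations have the same type over $BE$.

For each $i$ choose $x'_{i+1}\models r$ with $x'_{i+1}\neq x_{i+1}$ and $f(x'_{i+1})=x_i$. Then choose $\sigma_i\in\Aut(\bar M/BE)$ with $\sigma_i(x_{i+1})=x'_{i+1}$. This automorphism fixes $x_i$, and hence fixes $x_j$ for all $j\leq i$. It moves $x_j$ for all $j>i$, because $x_{i+1}\in\dcl(Bx_j)$. Since $\sigma_i(x_j)=H(\sigma_i(d),e_j)$, we obtain
$$H(\sigma_i(d),e_j)=x_j\quad\text{if and only if}\quad j\leq i.$$
This is the order property, contradicting stability.
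\end{proof}

\section{Word maps on simple groups}

In this section $G$ is an infinite simple group, type-definable over $\emptyset$, with $U(G)=\omega^\alpha\cdot k$. The ordinal $\alpha$ is arbitrary. We write $\dim$ for $\dim_\alpha$. The group $G^n$ has a unique generic type over any set $B$, and $\bar a\in G^n$ realizes it if and only if $\dim(\bar a/B)=nk$. We identify $G$ with the diagonal subgroup $\Delta$ of $G^3$. Words are evaluated coordinatewise on tuples, so that $y\bar xz=(yx_1z,yx_2z,yx_3z)$.

We will construct a family of word maps whose values at any three distinct points are independent in a strong sense. The first lemma is a form of the Maurer--Rhodes argument for finite simple groups \cite{MR}. The second uses the stabilizer argument familiar from indecomposability theorems.

\begin{lem}\label{diag}
Let $x_1,x_2,x_3\in G$ be distinct. If a type-definable subgroup $S\leq G^3$ contains $\Delta$ and $\bar x\Delta\bar x^{-1}$, then $S=G^3$.
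\end{lem}
\begin{proof}
Let $i\neq j$. As $G$ is centerless, $x_igx_i^{-1}\neq x_jgx_j^{-1}$ for some $g\in G$. Multiplying $\bar xg\bar x^{-1}$ by a diagonal element gives $s\in S$ with $s_j=1\neq s_i$. So $\{s_i\,|\,s\in S,\ s_j=1\}$ is a nontrivial type-definable subgroup of $G$. It is normal because $\Delta\leq S$, so it equals $G$.

Now let $\{i,j,l\}=\{1,2,3\}$. Choose $s,s'\in S$ with $s_j=s'_l=1$ such that $s_i$ and $s'_i$ do not commute. Then $[s,s']$ is a nontrivial element of the $i$-th factor of $G^3$. The intersection of $S$ with this factor is type-definable and normal in it, so it is the whole factor.
\end{proof}

Put $N=3k$. For $b=(y_1,z_1,\ldots,y_N,z_N)\in G^{2N}$ define
$$u(x,b)=(y_1xz_1)(y_2xz_2)\cdots(y_Nxz_N).$$

\begin{lem}\label{gen}
If $x_1,x_2,x_3\in G$ are distinct and $b$ is generic over $\bar x$, then $u(\bar x,b)$ is generic in $G^3$ over $\bar x$.
\end{lem}
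\begin{proof}
Let $\pi_n$ be the type over $\bar x$ of $(y_1\bar xz_1)\cdots(y_n\bar xz_n)$, where the $y_j,z_j$ are independent generics over $\bar x$. It is stationary; let $\mathbf p_n$ be its global nonforking extension. By (U2), $U(\pi_n)=\omega^\alpha\cdot m_n$, where $m_0=0$ and $m_n\leq3k$. For every $c\models\pi_1$, the translate $\mathbf p_nc$ extends $\pi_{n+1}$ and has the same rank as $\mathbf p_n$. Hence $m_n\leq m_{n+1}$. It suffices to show that equality implies $m_n=3k$, for then $m_N=3k$.

Suppose that $m_n=m_{n+1}$. Then $\mathbf p_nc=\mathbf p_{n+1}$ for every $c\models\pi_1$. So the type-definable group $S=\{s\in G^3\,|\,\mathbf p_ns=\mathbf p_n\}$ contains $c'c^{-1}$ for all $c,c'\models\pi_1$.

Given $g\in G$, take $(y,z)$ generic over $\bar xg$ and put $c=y\bar xz$. The pairs $(gy,z)$ and $(y,gz)$ are also generic over $\bar x$. Taking $c'=gy\bar xz$ shows that $(g,g,g)\in S$, so $\Delta\leq S$. Taking $c'=y\bar xgz$ shows that $y\bar xg\bar x^{-1}y^{-1}\in S$, so $\bar xg\bar x^{-1}\in S$. By Lemma \ref{diag}, $S=G^3$. Thus $\mathbf p_n$ is generic and $m_n=3k$.
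\end{proof}

Lemma \ref{gen} concerns generic parameters only. By lengthening the word we can control all parameters. For $\bar b=(b_1,\ldots,b_N)$ with $b_j\in G^{2N}$ define
$$w(x,\bar b)=u(x,b_1)\cdots u(x,b_N).$$
Let $\lambda=2Nk$ be the dimension of a generic $b_j$, and let $\Lambda=N\lambda$ be that of a generic $\bar b$.

\begin{lem}\label{fibre}
Let $x_1,x_2,x_3\in G$ be distinct, let $\bar b$ be arbitrary, and put $\bar g=w(\bar x,\bar b)$. Then $\dim(\bar b/\bar x\bar g)\leq\Lambda-3k$.
\end{lem}
\begin{proof}
Put $C=\bar x\bar g$. If $\dim(b_j/Cb_{<j})\leq\lambda-1$ for all $j$, then $\dim(\bar b/C)\leq\Lambda-N=\Lambda-3k$.

Otherwise some $b_j$ is generic over $Cb_{<j}$. By Lemma \ref{gen}, $e=u(\bar x,b_j)$ is generic in $G^3$ over $\bar x$. It is also independent from $Cb_{<j}$ over $\bar x$. Hence $\dim(b_j/Cb_{<j}e)=\lambda-3k$. The equation $\bar g=w(\bar x,\bar b)$ can be solved for $e$, so $e\in\dcl(Cb_{<j}b_{>j})$. Therefore $\dim(b_j/Cb_{<j}b_{>j})\leq\lambda-3k$. The other blocks contribute at most $(N-1)\lambda$ to $\dim(\bar b/C)$.
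\end{proof}

The next proof is an analogue, for dimensions, of counting collisions in a universal family of hash functions \cite{CW}.

\begin{prop}\label{noninj}
There are $\bar b$ and elements $x_1\neq x_2$ and $g$ of $G$, each of them generic over $\bar b$, such that $w(x_1,\bar b)=w(x_2,\bar b)=g$.
\end{prop}
\begin{proof}
Choose independent generics $x_1,x_2,g\in G$ and $b_1,\ldots,b_{N-1}\in G^{2N}$, and write $\mathbf x=(x_1,x_2)$. Applying Lemma \ref{gen} with any third point shows that $u(\mathbf x,b)$ is generic in $G^2$ over $\mathbf x$ whenever $b$ is generic over $\mathbf x$. It follows that
$$e=\big(u(\mathbf x,b_1)\cdots u(\mathbf x,b_{N-1})\big)^{-1}\cdot(g,g)$$
is generic in $G^2$ over $\mathbf x$, because $u(\mathbf x,b_1)$ is generic over $\mathbf xgb_2\ldots b_{N-1}$.

By uniqueness of the generic type, there is $b_N$, generic over $\mathbf x$, with $u(\mathbf x,b_N)=e$. We have $\dim(b_N/\mathbf xe)=\lambda-2k$, and we may choose $b_N$ independent from $gb_{<N}$ over $\mathbf xe$. Then $w(x_1,\bar b)=w(x_2,\bar b)=g$. Since $e\in\dcl(\mathbf xgb_{<N})$,
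$$\dim(x_1x_2g\bar b)=3k+(N-1)\lambda+(\lambda-2k)=\Lambda+k.\eqno(*)$$

Fix $i\in\{1,2\}$, and suppose that $d=\dim(x_i/g\bar b)>0$. Let $x_3$ realize $\stp(x_i/g\bar b)$ independently from $x_1x_2$ over $g\bar b$. Then $x_1,x_2,x_3$ are distinct and $w(x_3,\bar b)=g$. By $(*)$ and Lemma \ref{fibre},
$$\Lambda+k+d=\dim(x_1x_2x_3g\bar b)\leq4k+(\Lambda-3k)=\Lambda+k,$$
which is a contradiction.

So $\dim(x_1x_2/g\bar b)=0$, and $(*)$ gives $\dim(g\bar b)=\Lambda+k$. As $\dim(\bar b)\leq\Lambda$, the element $g$ is generic over $\bar b$. Since $g\in\dcl(x_i\bar b)$, so is each $x_i$.
\end{proof}

\section{Proof of Theorems 1 and 2}

\noindent\emph{Proof of Theorem \ref{Thm2}.}
Let $G$ be type-definable over $A$, and suppose that its generic type $r\in S(A)$ is not ESN. By Fact \ref{dich}, $r$ is non-orthogonal to a NENI type over a finite extension of $A$. Add that extension to the language. By Lemma \ref{strict}, $r$ is non-orthogonal to a strictly regular NENI type $p\in S(\emptyset)$ of some rank $\omega^\gamma$. Let $P$ be the locus of $p$.

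Since $G$ is simple, Fact \ref{int}(iii) shows that $r$ is $P$-internal, so $U(G)<\omega^{\gamma+1}$. Since $r\nor p$, (U1) gives $U(G)\geq\omega^\gamma$. Therefore $\gamma=\alpha$, which is not a limit ordinal.

Take $\bar b$ from Proposition \ref{noninj}. The $\bar b$-definable map $x\mapsto w(x,\bar b)$ sends the locus of $r|\bar b$ into itself, and is not injective there. This contradicts Proposition \ref{inj}.\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{Thm1}.}
An infinite simple group of rank below $\omega^\omega$ has rank $\omega^n\cdot k$ with $n<\omega$. By Theorem \ref{Thm2} its generic type is ESN. So the hypothesis of Fact \ref{cond} is satisfied, and $I(T,\aleph_0)=2^{\aleph_0}$.\qed

\begin{rmk}\label{sharp}\rm
Familiar examples show that $\omega^\omega$ is optimal. In a differentially closed field of characteristic $0$ with commuting derivations $\partial_1,\ldots,\partial_n$, let $K_i$ be the field of constants of $\partial_{i+1},\ldots,\partial_n$. Let $T_n$ be the theory of the tower of fields $K_0\subset\cdots\subset K_n$, without the derivations. It is $\aleph_0$-stable, being a reduct of an $\aleph_0$-stable theory. A model is determined by $n+1$ transcendence degrees, so $I(T_n,\aleph_0)\leq\aleph_0$. As $K_{i+1}$ is an infinite-dimensional vector space over $K_i$, we have $U(K_{i+1})\geq U(K_i)\cdot m$ for all $m<\omega$. Hence $U(T_n)\geq\omega^n$.
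\end{rmk}

\section{Proof of Theorem 3}

Let $\DCF_{0,m}$ be the model completion of the theory of fields of characteristic $0$ with $m$ commuting derivations. By McGrail \cite{McG}, it eliminates quantifiers and is $\aleph_0$-stable, and the largest $U$-rank of a $1$-type is $\omega^m$. We will pass to a limit of these theories, in a language which does not mention any particular derivation.

Let $(F_m,\partial_1,\ldots,\partial_m)\models\DCF_{0,m}$ and put $\nabla x=(\partial_1x,\ldots,\partial_mx)$. Let $L$ be the language of fields, including inversion, together with $n$-ary relations $R_n$ and $(n+1)$-ary functions $D_{n,i}$ for $1\leq i\leq n$. In $F_m$, let $R_n(\bar a)$ mean that $\nabla a_1,\ldots,\nabla a_n$ are linearly independent over $F_m$. We then call $\bar a$ \emph{free}; the empty tuple is also free. For free $\bar a$ put $E(\bar a)=\{x\,|\,\neg R_{n+1}(\bar a,x)\}$, and define the functions by
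$$\nabla x=\sum_{i=1}^nD_{n,i}(x,\bar a)\,\nabla a_i\qquad(x\in E(\bar a)).$$
In all other cases their value is $0$. Write $\nabla_{\bar a}x=(D_{n,i}(x,\bar a))_{i\leq n}$. Let $T_0$ be the $L$-theory of a nonprincipal ultraproduct of the $F_m$, and let $K$ be its monster model.

\begin{lem}\label{ax}
Let $\bar a\in K^n$ be free.
\begin{enumerate}[(i)]
\item $E(\bar a)$ is a proper subfield of $K$ containing $\bar a$, and $\nabla_{\bar a}a_j$ is the $j$-th unit vector.
\item On $E(\bar a)$, all the symbols $R_l$ and $D_{l,i}$ are given by the definitions above, with $\nabla_{\bar a}$ in place of $\nabla$.
\item If $\bar a\bar b$ is free, then $E(\bar a)$ consists of those $x\in E(\bar a\bar b)$ for which the last $|\bar b|$ coordinates of $\nabla_{\bar a\bar b}x$ vanish. For such $x$, the first $n$ coordinates form $\nabla_{\bar a}x$.
\item $(E(\bar a),\nabla_{\bar a})\models\DCF_{0,n}$.
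\end{enumerate}
\end{lem}
\begin{proof}
These are first-order schemes, so it suffices to check them in $F_m$ for $m>n$. By existential closedness, $F_m$ contains $t_1,\ldots,t_m$ with $\partial_it_j=\delta_{ij}$. So $\bar a$ extends to a free tuple $(a_1,\ldots,a_m)$. Parts (i)--(iii) now follow from linear algebra and the Leibniz rule.

For (iv), put $\partial'_i=D_{m,i}(\,\cdot\,,a_1,\ldots,a_m)$. Then $\partial_j=\sum_i(\partial_ja_i)\partial'_i$, and the matrix $(\partial_ja_i)$ is invertible. So the $\partial'_i$ are derivations in the $F_m$-span of the $\partial_j$. Their brackets lie in this span and kill $a_1,\ldots,a_m$, and hence vanish.

In any extension of $(F_m,\partial')$ with commuting derivations, the formulas $\partial_j=\sum_i(\partial_ja_i)\partial'_i$ define extensions of the $\partial_j$. These commute, since
$$[\partial_j,\partial_l]=\sum_i(\partial_j\partial_la_i-\partial_l\partial_ja_i)\,\partial'_i=0.$$
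It follows that $(F_m,\partial')$ is existentially closed as well.

Finally, $E(\bar a)$ is the field of constants of $\partial'_{n+1},\ldots,\partial'_m$. Take any extension of $(E(\bar a),\partial'_1,\ldots,\partial'_n)$, and let the remaining $\partial'_i$ be zero on it. It can then be amalgamated with $F_m$ over $E(\bar a)$. So any finite system of differential equations and inequations over $E(\bar a)$ which is solvable in the extension has a solution in $F_m$ killed by $\partial'_{n+1},\ldots,\partial'_m$. Thus $E(\bar a)$ is existentially closed.
\end{proof}

\begin{lem}\label{qe}
$T_0$ eliminates quantifiers and is $\aleph_0$-stable. If $B\subset K$ is finite and $\bar a$ is a maximal free tuple from $B$, then $x\notin E(\bar a)$ isolates a complete type over $B$.
\end{lem}
\begin{proof}
By Lemma \ref{ax}(ii), differential subfields of the fields $E(\bar a)$ are $L$-substructures, and differential isomorphisms between them are $L$-isomorphisms. In particular, if $B$ and $\bar a$ are as in the statement, then the substructure $A$ generated by $B$ is the differential subfield of $E(\bar a)$ generated by $B$.

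Let $\iota:A\to K$ be an $L$-embedding, put $\bar a'=\iota(\bar a)$, and let $x\in K$. Then $\iota$ is a differential embedding into $E(\bar a')$. If $x\in E(\bar a)$, then $\iota$ extends to $x$ by saturation and quantifier elimination in $\DCF_{0,n}$.

If $x\notin E(\bar a)$, choose any $x'\notin E(\bar a')$. The last derivation of $E(\bar ax)$ kills $A$ and sends $x$ to $1$, and the other derivations kill $x$. So $x$ is transcendental over $A$, and $A(x)$ is a differential subfield of $E(\bar ax)$. The same holds for $x'$ over $\iota(A)$. Hence $\iota$ extends to $A(x)$ by $x\mapsto x'$. This back-and-forth proves quantifier elimination and the last assertion.

Now let $M\prec K$ be countable. For free $\bar a$ in $M$ put $M_{\bar a}=M\cap E(\bar a)$. The elements lying in none of these sets $E(\bar a)$ all have the same type over $M$. Since $\DCF_{0,n}$ is $\aleph_0$-stable, it remains to show the following: if $x,x'\in E(\bar a)$ have the same differential type over $M_{\bar a}$, then they have the same $L$-type over $M$.

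Every finite subset of $M$ lies in $M_{\bar a\bar b}$ for some free $\bar a\bar b$ from $M$. The last $|\bar b|$ derivations of $E(\bar a\bar b)$ have constant field $E(\bar a)$. They preserve $M_{\bar a\bar b}$, where their constant field is $M_{\bar a}$. So $M_{\bar a\bar b}$ and $E(\bar a)$ are linearly disjoint over $M_{\bar a}$ \cite[Chapter II, Section 1]{Kol}. The isomorphism $M_{\bar a}\langle x\rangle\to M_{\bar a}\langle x'\rangle$ therefore extends, by the identity on $M_{\bar a\bar b}$, to an isomorphism of the composita. This isomorphism commutes with all the derivations of $E(\bar a\bar b)$, since it does so on both factors. By quantifier elimination, $x$ and $x'$ have the same $L$-type over $M_{\bar a\bar b}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Thm3}.}
By Lemma \ref{qe}, there is a unique global type saying that $x\notin E(\bar a)$ for all free $\bar a$. It is $\emptyset$-invariant, so it is the nonforking extension of a stationary type $p\in S_1(\emptyset)$. The type $p$ is isolated by $R_1(x)$.

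By Lemma \ref{ax}(ii), quantifier elimination and stability, the structure induced on $E(\bar a)$ is just its differential field structure, with parameters. So the largest rank of a $1$-type in $E(\bar a)$ is $\omega^{|\bar a|}$. For $|\bar a|\geq1$, a type of that rank does not lie in $E(\emptyset)$, so it is a forking extension of $p$. Conversely, every global forking extension of $p$ lies in some $E(\bar a)$. Hence $U(p)=\omega^\omega$, and this is the largest rank of a $1$-type.

Let $B\subset K$ be finite, with maximal free tuple $\bar a$ of length $n$. By three applications of Lemma \ref{qe}, the formula $R_{n+3}(\bar a,x,y,z)$ isolates $p^3|B$. A finite set of imaginaries is definable over a finite set of real elements. So, by the Open Mapping Theorem, $p^3|B$ is isolated for every finite $B\subset K^{eq}$.

As $K$ is algebraically closed, $G=\mathrm{PGL}_2(K)$ is simple. It is a finite union of sets which embed definably in $K^3$, so $U(G)\leq\omega^\omega\cdot3$. If $(x,y,z)\models p^3$, then the class of $\left(\begin{smallmatrix}1&x\\y&z\end{smallmatrix}\right)$ is interdefinable with $(x,y,z)$ and has rank $\omega^\omega\cdot3$. This class is therefore generic in $G$, and the generic type of $G$ over every finite set is isolated.\qed

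\bigskip
NENI types of rank $1$ are locally modular, by the theorem on locally finite strongly minimal sets (see \cite{Hr}). The type $p$ just constructed is NENI and, being the generic type of a field, is not locally modular. Theorem \ref{Thm2} suggests that this can happen only at limit exponents, but our argument needs a group.

\begin{que}
Is every NENI type of $U$-rank $\omega^{\beta+1}$ locally modular?
\end{que}

\end{document}
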